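\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Hyperbolicity of $8$--located complexes]{A short proof of hyperbolicity of $8$--located complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Osajda's theorem that simply connected $8$--located locally $5$--large simplicial complexes are Gromov hyperbolic. We obtain an explicit linear isoperimetric inequality by applying Euler's formula to a suitably chosen minimal disc.
\end{abstract}

\maketitle

\section{Introduction}
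\label{s:intro}
A flag simplicial complex is \emph{$8$--located} if every sufficiently small configuration of two overlapping wheels lies in a ball of radius $1$ (see Section~\ref{s:prel} for the definitions). Osajda \cite{O} devised this condition to reprove and extend Thurston's conjecture on $5/6^*$--triangulations of $3$--manifolds, first settled by Elder, McCammond and Meier \cite{EMM}. His main result is the following.

\begin{theoremA}[Osajda]
If a simplicial complex $X$ is simply connected, $8$--located and locally $5$--large, then the path metric on its $1$--skeleton is $\delta$--hyperbolic, with $\delta$ independent of $X$.
\end{theoremA}

In this note we derive Theorem A from the next estimate, using Gromov's classical characterization of hyperbolicity. Neither local finiteness nor finite dimension is assumed.

\begin{theoremB}
For $X$ as in Theorem A, every loop of length $n\geqslant 3$ in $X$ has a filling with at most $35(n-2)$ triangles.
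\end{theoremB}

Among the fillings of least area we take one with \emph{as many interior vertices of degree $5$ as possible}. In this filling all interior vertices have degree at least $5$, and those of degree $5$ or $6$ are pairwise non-adjacent. Theorem B then comes down to the inequality $\frac15+\frac17+\frac17<\frac12$.
\medskip

The proof in \cite{O} builds the universal cover ball by ball in order to get a global property of balls, called $SD'$. It then shows by a case analysis that intervals are thin, and applies a theorem of Papasoglu \cite{Pap}. Laz\u ar \cite{L1} also uses $SD'$ to treat a variant of $8$--location. None of these steps is needed here. On the other hand, we do not recover the description of balls.

Minimal discs are a standard tool for systolic complexes \cite{Che,JS}. They were applied to location by Laz\u ar \cite{L2} and by Hoda and Laz\u ar \cite{HL}, whose work is the closest to ours. It is shown in \cite{HL} that every minimal disc in a $7$--located locally $5$--large complex is itself $7$--located and locally $5$--large, which gives a quadratic isoperimetric inequality. The corresponding statement for $8$--location is false (Subsection~\ref{s:choice}), so the disc has to be selected. Flipping edges and counting vertices of degree $5$ is an idea that appears in the work of Chepoi and Osajda \cite{CO} on weakly systolic complexes, where this number is minimized. The new step here is Proposition~\ref{p:key}: maximizing it makes the star of every interior vertex of degree at most $6$ map onto a wheel, so that $8$--location applies directly.

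Section~\ref{s:prel} contains the definitions and the two classical results that we quote. Both theorems are proved in Section~\ref{s:hyp}. In Section~\ref{s:fin} we note that the proof needs only a part of $8$--location.

\section{Preliminaries}
\label{s:prel}

\subsection{Simplicial complexes}
The terminology follows \cite{O}. Let $X$ be a \emph{flag} simplicial complex, that is, one whose simplices are the finite sets of pairwise adjacent vertices. For vertices $v,w$ we write $v\sim w$ if they are adjacent, and $v\simeq w$ if they are adjacent or equal. The \emph{$1$--ball} around $v$ is spanned by the vertices $w\simeq v$.

A \emph{$k$--cycle} $(v_1,\ldots,v_k)$ is formed by distinct vertices with $v_i\sim v_{i+1}$, indices being taken modulo $k$. For $k\geqslant 4$ it is \emph{full} if no other pairs of its vertices are adjacent. A \emph{$k$--wheel} $(v_0;v_1,\ldots,v_k)$ consists of such a full cycle and a vertex $v_0$, the \emph{center}, adjacent to all of $v_1,\ldots,v_k$. The complex $X$ is \emph{locally $5$--large} if it has no $4$--wheels.

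\subsection{Location}
A \emph{$(k,l)$--dwheel} is a union of two wheels of the form
\[
(v_0;v_1,\ldots,v_{k-2},w,v_0')\quad\text{and}\quad (v_0';v_1',\ldots,v_{l-2}',w,v_0),\qquad\text{where } v_1\simeq v_1'.
\]
Its \emph{boundary length} is $k+l-4$ if $v_1=v_1'$, and $k+l-3$ if $v_1\sim v_1'$. Since both cycles are full, the two wheels can share no vertices besides $v_0,v_0',w$ and, possibly, $v_1=v_1'$.

\begin{definition}[$m$--location \cite{O}]
The complex $X$ is \emph{$m$--located} if it is flag and each of its dwheels of boundary length at most $m$ lies in some $1$--ball.
\end{definition}

\subsection{Fillings}
A \emph{loop} of length $n\geqslant 3$ in $X$ is a cyclic sequence $(x_1,\ldots,x_n)$ of vertices, not necessarily distinct, with $x_i\simeq x_{i+1}$. A \emph{filling} of this loop is a simplicial complex $D$, homeomorphic to a disc and having $n$ boundary vertices, together with a simplicial map $D\to X$ sending these vertices, in order, to $x_1,\ldots,x_n$.

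We allow the map to collapse simplices. As $X$ is flag, the map is therefore just an assignment of a \emph{label} $\bar v\in X^{(0)}$ to each vertex $v$ of $D$, such that $\bar u\simeq\bar v$ for every edge $uv$ of $D$. If $X$ is simply connected then every loop has a filling. This is the relative simplicial approximation theorem \cite{Z}, applied to a null-homotopy.

If $D$ has $F$ triangles and $I$ interior vertices, then it has $(3F+n)/2$ edges, and Euler's formula gives
\begin{equation}
\label{e:euler}
F=2I+n-2.
\end{equation}
A filling is \emph{minimal} if $I$, or equivalently $F$, is least possible for the given loop. The \emph{link} of an interior vertex of $D$ is the cycle formed by its neighbors. Its length is the \emph{degree} of the vertex.

The following criterion is due to Gromov \cite{Gro}. See \cite[Theorem III.H.2.9]{BH}, or \cite[Theorem 1]{CCPP} for a formulation for arbitrary connected graphs.

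\begin{theorem}[Linear isoperimetric inequality]
\label{t:gromov}
Let $X$ be a connected flag simplicial complex and let $K>0$. If, for every $n\geqslant 3$, each loop of length $n$ has a filling with at most $Kn$ triangles, then the $1$--skeleton of $X$ is $\delta$--hyperbolic, with $\delta$ depending only on $K$.
\end{theorem}

\section{Hyperbolicity}
\label{s:hyp}
In this section $X$ is $8$--located and locally $5$--large. Subsection~\ref{s:min} concerns all minimal fillings. In Subsection~\ref{s:lin} we select one of them and count its triangles.

\subsection{Minimal fillings}
\label{s:min}
We begin with a test for recognizing small wheels.

\begin{lemma}
\label{l:wheel}
Let $(x_1,\ldots,x_k)$ be a loop in the $1$--ball around a vertex $x$ of $X$, with $k\in\{4,5,6\}$. If $x_i\not\simeq x_{i+2}$ for all $i$, then $(x;x_1,\ldots,x_k)$ is a $k$--wheel. In particular $k\neq 4$.
\end{lemma}
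\begin{proof}
We have $x\simeq x_{i+2}$ and $x_{i+1}\simeq x_{i+2}$, but $x_i\not\simeq x_{i+2}$. Hence $x_i$ differs from both $x$ and $x_{i+1}$. For $k=4,5$ this suffices, since any two non-consecutive indices differ by $\pm2$ modulo $k$. Thus $k=4$ is ruled out by local $5$--largeness. For $k=6$ we also need $x_i\not\simeq x_{i+3}$. If this failed, the loop $(x_i,x_{i+1},x_{i+2},x_{i+3})$ would satisfy the hypotheses with $k=4$.
\end{proof}

\begin{lemma}
\label{l:min}
Let $D$ be a minimal filling.
\begin{enumerate}
\item Every $3$--cycle in $D$ bounds a single triangle. In particular, no interior vertex has degree $3$.
\item If $u,v$ are adjacent interior vertices, then no $1$--ball of $X$ contains the labels of all neighbors of $u$ and all neighbors of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise, replace the subdisc bounded by the cycle with one triangle. This gives a smaller filling.

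(2) By (1), the only common neighbors of $u$ and $v$ are the third vertices of the two triangles on $uv$. So the triangles containing $u$ or $v$ form a subdisc, bounded by a cycle, whose interior vertices are $u$ and $v$. Suppose that the labels of this cycle lie in the $1$--ball around $z$. Replace the subdisc with the cone over its boundary, and label the apex by $z$. This gives a filling with one interior vertex fewer.
\end{proof}

Let $u$ be an interior vertex of a minimal filling $D$, and suppose that $\bar a\simeq\bar b$ for some three consecutive vertices $a,x,b$ of its link. Then $ab$ is not an edge of $D$: otherwise $uab$ would be a triangle by Lemma~\ref{l:min}(1), and $u$ would have degree $3$. We may therefore replace the triangles $uax$, $uxb$ with $uab$, $axb$, keeping all labels. We call this a \emph{flip at $u$}. The result is again a minimal filling of the same loop. The degrees of $u$ and $x$ drop by one, those of $a$ and $b$ rise by one, and the others do not change.

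An interior vertex is \emph{rigid} if there is no flip at it. By Lemma~\ref{l:wheel}:
\begin{equation}
\label{e:rigid}
\text{if $u$ is rigid and has link $(u_1,\ldots,u_k)$ with $k\leqslant 6$, then $(\bar u;\bar u_1,\ldots,\bar u_k)$ is a wheel in $X$.}
\end{equation}

\begin{lemma}
\label{l:five}
In a minimal filling every interior vertex has degree at least $5$, and those of degree $5$ are rigid.
\end{lemma}
\begin{proof}
Degree $3$ is excluded by Lemma~\ref{l:min}(1). An interior vertex of degree $4$ is not rigid, by \eqref{e:rigid}, and a flip at it would give it degree $3$ in another minimal filling. So degree $4$ is excluded in all minimal fillings. It follows that there is no flip at a vertex of degree $5$.
\end{proof}

\subsection{The isoperimetric inequality}
\label{s:lin}
All minimal fillings of a loop have the same number of interior vertices, so the maximum in the next statement is attained.

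\begin{prop}
\label{p:key}
Among the minimal fillings of a loop, let $D$ have the largest number of interior vertices of degree $5$. Then:
\begin{enumerate}
\item every interior vertex of $D$ of degree at most $6$ is rigid;
\item no two such vertices are adjacent.
\end{enumerate}
\end{prop}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \sh/\first/\second in {0/u/x,6/a/b}{
\begin{scope}[xshift=\sh cm]
\foreach \n/\cx/\cy in {a/-0.7/0,u/0.7/0,x/0/1.1,w/0/-1.1,r/-1.7/0.7,s/-1.7/-0.7,b/1.4/1.1,p/2.1/0,q/1.4/-1.1}
{\node[inner sep=2pt] (\n) at (\cx,\cy) {$\n$};}
\draw (x)--(r)--(s)--(w)--(q)--(p)--(b)--(x);
\foreach \n in {x,r,s,w,u}{\draw (a)--(\n);}
\foreach \n in {b,p,q,w}{\draw (u)--(\n);}
\draw[very thick] (\first)--(\second);
\end{scope}}
\end{tikzpicture}
\caption{Proof of Proposition~\ref{p:key}: the vertex $a$ has degree $5$ in $D$ (left), and the vertex $u$ has degree $5$ in $D'$ (right).}
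\label{f:flip}
\end{figure}

\begin{proof}
(1) Suppose that such a vertex $u$ is not rigid. By Lemma~\ref{l:five} it has degree $6$. Write its link as $(a,x,b,p,q,w)$ with $\bar a\simeq\bar b$, and let $D'$ be the result of the corresponding flip.

In $D'$ the vertex $u$ has degree $5$. By the choice of $D$, some interior vertex of degree $5$ in $D$ must therefore have changed its degree. It is not $x$, which would then have degree $4$ in $D'$. So it is $a$ or $b$, and by symmetry we may assume that it is $a$. Write the link of $a$ in $D$ as $(x,r,s,w,u)$, as in Figure~\ref{f:flip}.

By Lemma~\ref{l:five}, the vertex $a$ is rigid in $D$ and the vertex $u$ is rigid in $D'$. Thus \eqref{e:rigid} gives two wheels in $X$:
\[
(\bar a;\bar x,\bar r,\bar s,\bar w,\bar u)\quad\text{and}\quad(\bar u;\bar b,\bar p,\bar q,\bar w,\bar a).
\]
Since $\bar x\simeq\bar b$, they form a $(5,5)$--dwheel. Its boundary length is at most $7$, so it lies in a $1$--ball. But it contains the labels of all neighbors of $a$ and of $u$ in $D$, contrary to Lemma~\ref{l:min}(2).

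(2) Suppose that $u,v$ are adjacent interior vertices of degrees $k,l\leqslant 6$, and let $uvt$, $uvw$ be the triangles on $uv$. By (1) and \eqref{e:rigid}, the two links give wheels $(\bar u;\bar t,\ldots,\bar w,\bar v)$ and $(\bar v;\bar t,\ldots,\bar w,\bar u)$. They form a dwheel of boundary length $k+l-4\leqslant 8$. It lies in a $1$--ball, again contrary to Lemma~\ref{l:min}(2).
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Given a loop of length $n$, take a filling $D$ as in Proposition~\ref{p:key}, with $F$ triangles and $I$ interior vertices. Give a corner of a triangle the weight $1/\deg v$ if it lies at an interior vertex $v$, and the weight $0$ if it lies at a boundary vertex. The total weight is $I$.

By Lemma~\ref{l:five}, no corner weighs more than $1/5$. By Proposition~\ref{p:key}(2), at most one corner of each triangle weighs more than $1/7$. Hence
\[
I\leqslant\Bigl(\frac15+\frac17+\frac17\Bigr)F=\frac{17}{35}F.
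\]
Now \eqref{e:euler} gives $F\leqslant\frac{34}{35}F+n-2$, that is, $F\leqslant 35(n-2)$. This proves Theorem B. Theorem A follows from Theorem~\ref{t:gromov} with $K=35$.
\end{proof}

\section{Final remarks}
\label{s:fin}

\subsection{A weaker hypothesis}
Location was used only in Proposition~\ref{p:key}, and the only dwheels of boundary length $8$ occurring there are $(6,6)$--dwheels. So Theorems A and B hold for every simply connected $7$--located locally $5$--large complex in which each $(6,6)$--dwheel of boundary length $8$ lies in a $1$--ball. Nothing needs to be assumed about $(7,5)$--dwheels, or about $(6,5)$--dwheels with $v_1\neq v_1'$. This hypothesis is strictly weaker than $8$--location, as shown by the triangulated disc that consists of a single $(7,5)$--dwheel with $v_1=v_1'$.

\subsection{The choice of the filling}
\label{s:choice}
Proposition~\ref{p:key} fails for arbitrary minimal fillings. Let $D$ be the disc that consists of a single $(6,6)$--dwheel of boundary length $8$, with centers $u,v$, and let $a,b$ be their common neighbors. Let $X$ be the contractible flag complex obtained from $D$ by adding the tetrahedron $uvab$. Its only wheels are two $5$--wheels, centered at $u$ and at $v$, and neither contains the center of the other. So $X$ has no dwheels, and it is $8$--located and locally $5$--large.

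Each edge of $\partial D$ lies in just one triangle of $X$, so every filling of $\partial D$ covers all these triangles. It therefore has interior vertices labeled $u$ and $v$. Thus $D$ is a minimal filling, although it has adjacent interior vertices of degree $6$ and is not $8$--located. The filling selected by Proposition~\ref{p:key} is obtained by flipping $uv$ to $ab$.

\end{document}
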